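\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\begin{document}

\title{Resonances of intermittent repellers:\\
the complex zero, its width, and the crossover\\ from exponential escape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dahlqvist found numerically that the transient exponential escape from an intermittent repeller is associated with a conjugate pair of zeros of the dynamical zeta function. We prove that the pair exists when the hole is small or the intermittency is weak, and that it lies on the second sheets of the zeta function. One explicit formula gives its imaginary part in both limits and in any combination of them. For a hole of arbitrary size and an intermittency exponent $s\to0$, the imaginary part is of order $s^{-1/2}e^{-S/s}$, and we compute the action $S$ and the prefactor. We then obtain the distribution of escape times, with vanishing relative error, before, during and after the crossover. For weak intermittency the crossover occurs at an explicit time of order $1/s$ and takes a bounded number of iterations.
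\end{abstract}

\section{Introduction}

An open system with a neutral periodic orbit loses its last trajectories at an algebraic rate. For a long time before that, it can be hard to tell from a hyperbolic system. The escape rate measured during this stage has no obvious mathematical meaning, since the true asymptotic rate is zero.

Dahlqvist \cite{D99} proposed to identify it with a complex zero of the dynamical zeta function, situated beyond the branch point and close to the cut. He located such a zero for one intermittent map by a numerical resummation of the cycle expansion \cite{D97}. He estimated the crossover time by matching the resulting exponential to the asymptotic power law. He also observed that the pair of zeros is born when the thermodynamic parameter passes the dimension of the repeller. Artuso, Cvitanovi\'c and Tanner \cite{ACT} developed this picture and treated a solvable piecewise linear model.

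Part of the picture is now rigorous. Rugh \cite{Rugh} continued zeta functions of analytic intermittent maps to the cut plane and across the cut. The continuous spectrum is known explicitly in examples \cite{Prellberg,TG}. Demers and Fernandez \cite{DF} proved algebraic escape for a fixed hole, and Demers and Todd \cite{DT} analysed the transition in the thermodynamic parameter. Wang and Su \cite{WS} have recently obtained conditional limit laws for very general fixed holes. These results do not locate the complex zeros. We know of no earlier proof that they exist for the map of \cite{D99}, and of no formula for their distance from the cut.

In this paper we will prove that there is exactly one such pair and compute its imaginary part, whenever the hole is small or the intermittency is weak. The second alternative permits holes of any size. In \cite{D99} the pair is included in the residue sum over the cut plane. We will see that, in our range of parameters, it is reached only by passing through the cut. It acts on the escape distribution through a narrow Lorentzian peak in the discontinuity. From this we derive the escape law on all long time scales.

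Several ideas are borrowed. Rugh used Fatou coordinates to cross the cut; we need them with estimates uniform as $s\to0$. The summation formula is of Lindel\"of's type \cite{Lindelof}. The relation between a second sheet pole and a Lorentzian peak is that of the Friedrichs model \cite{Friedrichs}. Exponentially small imaginary parts given by a saddle point occur in Langer's theory of metastability \cite{Langer} and for quantum resonances \cite{HS}. For fixed $s$ and a small hole, the crossover is the counterpart of a known transition in queueing theory \cite{OBG}.

\section{Escape and the zeta function}

The map of \cite{D99} is
\begin{equation}
f(x)=\begin{cases} f_0(x)=x(1+cx^s), & 0\le x\le \xi,\\ f_1(x)=2x-1, & 1/2\le x\le 1,\end{cases}
\qquad c=2^sp,
\end{equation}
where $f_0(\xi)=1$. We take $0\le s<1$ and $p\ge1$. A trajectory escapes when it falls in the hole $H=(\xi,1/2)$. For $p=1$ there is no hole, and for $s=0$ the map is piecewise linear and hyperbolic. Let $\Gamma_n$ be the Lebesgue measure of the points that survive $n$ iterations, and let $p_n=\Gamma_{n-1}-\Gamma_n$.

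The zeta function is a product over the prime cycles $P$ other than the fixed point $0$, with periods $n_P$ and stabilities $\Lambda_P$:
\begin{equation}
\zeta^{-1}(z)=\prod_{P\ne0}\Bigl(1-\frac{z^{n_P}}{|\Lambda_P|^\beta}\Bigr).
\end{equation}
Escape corresponds to $\beta=1$. We write
\[
z=e^t,\qquad \alpha=1/s,\qquad b=\beta(1+\alpha),\qquad \ell_c=\log(1+c).
\]

Let $d(s,p)$ be the Hausdorff dimension of the repeller. We call $\omega=(s,p,\beta)$ \emph{admissible} if $s>0$ and $\beta>d(s,p)$. For $\beta=1$ this means $s>0$ and $p>1$. We let admissible parameters tend to a point $\omega_0=(s_0,p_0,\beta_0)$ of one of two kinds.
\begin{itemize}
\item[(W)] \emph{Weak intermittency:} $s_0=0$, $p_0\ge1$ and $\beta_0\ge d(0,p_0)$. We define $\kappa_0\ge0$ by $e^{-\kappa_0}=2^{-\beta_0}+(1+p_0)^{-\beta_0}$.
\item[(T)] \emph{Threshold:} $0<s_0<1$, $p_0\ge1$, $\beta_0=d(s_0,p_0)$ and $\beta_0(1+1/s_0)>2$. We put $\kappa_0=0$.
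\end{itemize}
For $\beta=1$, case (T) is the small hole limit at any $s_0\in(0,1)$. Case (W) covers a hole of any fixed size. It also covers $s\to0$ and $p\to1$ together, at arbitrary relative speeds.

The symbols $\sim$ and $o(\cdot)$ refer to $\omega\to\omega_0$. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$, and the positive constants $C$ and $\delta$, are uniform near $\omega_0$.

For $0<\tau<\ell_c$ define a time and an action,
\begin{equation}
T(\tau)=\int_\tau^{\ell_c}\frac{dr}{r(1-e^{-r})},\qquad
S(\tau)=\log\frac{c}{e^\tau-1}-\tau T(\tau).
\label{eq:S}
\end{equation}
Then $S'=-T$ and $S(\ell_c)=0$, so $S>0$. With $\tau=t/\beta$, put
\begin{equation}
\sigma(t)=\frac{(\alpha\beta)^be^{-\alpha\beta}}{\beta\,\Gamma(b)}\;
\frac{\tau^\beta\,(\ell_c/\tau)^{t/2}}{\sqrt{\tau(1-e^{-\tau})}}\;e^{-\alpha\beta S(\tau)}.
\label{eq:sigma}
\end{equation}
We will continue the zeta function to the convex region
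\begin{equation}
\cD=\{t:\ 0\le\Re t\le t_1,\ \ -\theta s\Re t\le\Im t\le\pi\}.
\end{equation}
Its real points form the upper rim of the cut. Its points with $\Im t<0$ are on the second sheet.

\begin{theorem}\label{th:zero}
For each $\omega_0$ of type (W) or (T) there are $t_1>\kappa_0$ and $\theta>0$ such that the following holds for all admissible $\omega$ near $\omega_0$.
\begin{enumerate}
\item[(i)] $\zeta^{-1}$ is holomorphic in $\{|z|<e^{t_1}\}\setminus[1,\infty)$. It has no zero there or on the rims of the cut.
\item[(ii)] Continued from above, $\zeta^{-1}(e^t)$ has exactly one zero $\lambda=\kappa-i\gamma$ in $\cD$. It is simple, and $\kappa,\gamma>0$. The continuation from below vanishes at $\bar\lambda$.
\item[(iii)] $\kappa\to\kappa_0$, and
\begin{equation}
\gamma\sim\pi Q_0\,\sigma(\kappa),
\label{eq:golden}
\end{equation}
where $Q_0>0$ depends only on $\omega_0$ and is given by \eqref{eq:Q0}.
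\end{enumerate}
\end{theorem}

Two special cases with $\beta=1$ show what \eqref{eq:golden} contains. First fix $s$ and let $p\downarrow1$. If $\rho$ is the invariant probability density of the closed map, then
\begin{equation}
\kappa\sim\rho(\tfrac12)|H|,\qquad
\gamma\sim\frac{\pi\rho(\frac12)}{4\,\Gamma(1/s)}\Bigl(\frac\kappa s\Bigr)^{1/s}.
\label{eq:small}
\end{equation}
Next fix any $p>1$ and let $s\downarrow0$. Then $\kappa\to\kappa_0=\log\frac{2(1+p)}{3+p}$ and
\begin{equation}
\gamma\sim Q_0\sqrt{\frac{\pi\kappa_0}{2s(1-e^{-\kappa_0})}}\;
\Bigl(\frac{\log(1+p)}{\kappa_0}\Bigr)^{\kappa_0/2}e^{-S(\kappa)/s},
\label{eq:weak}
\end{equation}
with $Q_0$ given by the integral \eqref{eq:QW}. This width vanishes to all orders in $s$.

To describe escape, let $x_n=f_0^{-n}(1)$ and $\tau_n=\log(x_{n-1}/x_n)$.

\begin{theorem}\label{th:escape}
Let $\beta=\beta_0=1$. There is a positive continuous function $Q$, depending only on $\omega_0$, with the following property. For each fixed $\vartheta<1$ close enough to $1$,
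\begin{equation}
p_n\sim(e^\kappa-1)\left[e^{-\kappa n}+\mathbf 1_{\{\tau_n\le\vartheta\kappa\}}\,
\frac{Q(\tau_n)\,\tau_nx_n}{(\kappa-\tau_n)^2}\right]
\label{eq:escape}
\end{equation}
as $\omega\to\omega_0$ and $n\to\infty$, with no restriction on their relative speed. If $\kappa_0=0$ then $Q\equiv Q_0$. Otherwise $Q$ is given by \eqref{eq:Qt}.
\end{theorem}

For fixed $s$ one has $\tau_nx_n\sim(sn)^{-1}(csn)^{-1/s}$, which is the familiar power law. For small $s$ the crossover takes place before this form is attained.

\begin{corollary}
Fix $p>1$, and let $Y$ solve $Y'=\log(1+pe^{-Y})$ with $Y(0)=0$. If $s\to0$ and $sn\to r\in(0,\infty)$, then
\begin{equation}
-s\log p_n\to\min\{\kappa_0r,\;Y(r)\}.
\end{equation}
The equation $Y(r)=\kappa_0r$ has one positive root $r_\times$. The second term of \eqref{eq:escape} overtakes the first at $n_\times\sim r_\times/s$. There the ratio of the two terms grows by the factor $e^{\kappa_0-Y'(r_\times)}+o(1)$ per iteration, and $Y'(r_\times)<\kappa_0$.
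\end{corollary}

\section{Resummation of the laminar phases}

Let $g=f_0^{-1}$ and $h(x)=(1+x)/2$. The two branches give the operators
\[
\cL_0\varphi=(g')^\beta\,\varphi\circ g,\qquad \cL_1\varphi=2^{-\beta}\varphi\circ h.
\]
In this section we continue the sum over laminar phases,
\begin{equation}
N(t)=\sum_{k\ge0}e^{tk}\cL_0^k,
\label{eq:N}
\end{equation}
which diverges for $\Re t>0$ when $s>0$. Admissibility is not used here.

Let $\Omega$ be the complex $\frac12$-neighbourhood of $[0,1]$. Let $\mathcal A$ be the space of functions holomorphic in $\Omega$ and continuous on $\bar\Omega$, with the supremum norm. The set $U=h(\bar\Omega)\cup[1/(2+p_0),1]$ contains $H$ and lies in $|\arg y|\le\pi/6$. We regard $N(t)$ as an operator from $\mathcal A$ to $C(U)$. Fix $t_1\in(\kappa_0,\beta_0\log2)$; it will be decreased later.

\subsection{A clock for the laminar motion}

In the variable $v=1/(cx^s)$ the left branch becomes $v\mapsto v-\Delta(v)$, where
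\[
\Delta(v)=v(1-e^{-s\ell(v)}),\qquad \ell(v)=\log(1+1/v).
\]
We also use $u=\log v$. Fix a small $\varepsilon>0$ such that $\Re v(y)>8\varepsilon$ near $U$, and put
\[
V=\{\Re v>\varepsilon^3-\varepsilon^2|\Im v|\},\qquad
V'=\{|v|\ge4\varepsilon,\ |\arg v|\le\tfrac\pi2+\tfrac12\varepsilon^2\}.
\]
Each $v\in V'$ lies in $V$, at distance $\gtrsim|v|$ from its boundary.

\begin{lemma}\label{lem:clock}
The inverse branch extends to a holomorphic map $G:V\to V$, with $\Re G(v)>\Re v$ and $|G^k(v)|\asymp|v|+sk$. There is a holomorphic function $\Phi$ on $V$, real on the real axis, such that $\Phi\circ G=\Phi+1$, $\Phi(1/c)=0$ and
\begin{equation}
\Phi(v)=\alpha\int_{1/c}^v\frac{dv}{v\ell}+\frac12\log\frac{\ell_c}{\ell(v)}+O(s).
\label{eq:Phi}
\end{equation}
On $V'$ we have
\begin{equation}
|\ell|\asymp1/|v|,\qquad
\partial_u\Phi=\frac\alpha\ell\bigl(1+O(s/|v|)\bigr),\qquad
\partial_u^2\Phi=O(\alpha|v|).
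\label{eq:dPhi}
\end{equation}
\end{lemma}

\begin{proof}
Cauchy's formula around the cut $[-1,0]$ gives
\begin{equation}
v\ell=\int_0^1\frac{v\,dr}{v+r},\qquad
\frac{\Delta(v)}s=\int_0^1\frac v{v+r}\,\frac{\sin\pi s}{\pi s}\Bigl(\frac r{1-r}\Bigr)^sdr.
\label{eq:St}
\end{equation}
Both integrals are averages of $v/(v+r)$ against probability measures. For $v\in V$,
\[
|v+r|^2-r^2\ge|\Im v|^2+2r(\varepsilon^3-\varepsilon^2|\Im v|)\ge r^2\varepsilon^3.
\]
Hence $v\ell$ and $\Delta/s$ lie in the disc with centre $1$ and radius $(1+\varepsilon^3)^{-1/2}$. Since $\varepsilon^{3/2}\gg\varepsilon^2$, a slightly larger closed disc $B$ lies in the cone $|\arg w|<\pi/2-2\varepsilon^2$. Translations by this cone map $V$ into itself.

By Rouch\'e's theorem the equation $w=v+\Delta(w)$ has exactly one solution $G(v)$ in $v+sB$, and it is holomorphic in $v$. Iteration gives $G^k(v)\in v+skB$. The angle between $v$ and any point of $B$ is at most $\pi-\varepsilon^2$, so $|G^k(v)|\asymp|v|+sk$.

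Let $\Psi$ be the sum of the two explicit terms in \eqref{eq:Phi}. Then
\[
\Psi'=\frac{\alpha}{v\ell}-\frac{\ell'}{2\ell},\qquad
\Psi''=-\frac{\alpha(v\ell)'}{(v\ell)^2}+O(|v|^{-2}),\qquad
\Psi'''=O(\alpha|v|^{-3}),
\]
where $(v\ell)'=O(|v|^{-2})$. Also $\Delta=sv\ell\,(1-s\ell/2+O(s^2|v|^{-2}))$. Taylor's formula at $w=G(v)$, along the segment to $v$, therefore gives
\[
\Psi(w)-\Psi(v)=1-\tfrac s2\ell-\tfrac s2w\ell'+\tfrac s2(w\ell)'+O(s^2|v|^{-2})=1+O(s^2|v|^{-2}).
\]
Along an orbit the errors sum to $O(s/|v|)$. Thus $\Psi\circ G^k-k$ converges to a solution of $\Phi\circ G=\Phi+1$ which differs from $\Psi$ by $O(s/|v|)$. We normalize it by subtracting a constant of size $O(s)$. Cauchy's estimates give \eqref{eq:dPhi}.
\end{proof}

The function $g^k(y)=(c\,G^k(v(y)))^{-\alpha}$ is now defined near $U$. Since $f_0'=1+(1+s)/v$ and $\Re v>0$ along these orbits, $|(g^k)'|\le1$. So $g^k(U)$ stays within distance $1/4$ of $[0,1]$.

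The clock $a(y)=\Phi(v(y))$ converges uniformly near $U$ as $\omega\to\omega_0$. In case (T) this holds because the limit defining $\Phi$ is uniform in $\omega$. In case (W), formula \eqref{eq:Phi} gives $a(y)\to-\log y/\log(1+p_0)$.

We next invert the clock on the sector
\[
\Sigma=\{|v|>R_0,\ |\arg v|<\tfrac\pi2+2\eta\}\subset V'.
\]
Here $\eta>0$ is small, $R_0=4\varepsilon$ in case (W), and $R_0$ is large in case (T). In both cases the relative error in \eqref{eq:dPhi} is as small as we wish on $\Sigma$.

\begin{lemma}\label{lem:univ}
$\Phi$ is univalent on $\Sigma$. On the upper half of $\Sigma$ it satisfies $\Im\Phi\gtrsim\alpha|v|\arg v$.
\end{lemma}

\begin{proof}
By \eqref{eq:St}, $0\le\arg(1/\ell)\le\arg v$ on the upper half of $\Sigma$. Thus $\Re(e^{-i\pi/3}\partial_u\Phi)>0$ there. This half, including its real edge, is convex in $u$, so $\Phi$ is injective on it.

At fixed $|v|$, the derivative of $\Im\Phi$ with respect to $\arg v$ is
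\[
\Re\partial_u\Phi\ge\alpha|\ell|^{-1}\bigl(\cos\arg v-O(s/|v|)\bigr).
\]
Integration from the real axis gives the lower bound when $\eta$ and $s/R_0$ are small. By reflection, the two halves of $\Sigma$ are mapped into opposite half planes.
\end{proof}

For $w=\Phi(v)$ with $v\in\Sigma$, put $X(w)=(cv)^{-\alpha}$ and $\psi(w)=(-X'(w))^\beta$. All powers are continued from the real axis. By \eqref{eq:dPhi},
\begin{equation}
\psi=(X\ell)^\beta\bigl(1+O(s/|v|)\bigr),\qquad \psi'/\psi=O(1).
\label{eq:psi}
\end{equation}
Write $\psi_\varphi=\psi\cdot(\varphi\circ X)$. Since $g^k(y)=X(a(y)+k)$,
\begin{equation}
\cL_0^k\varphi(y)=(-a'(y))^\beta\,\psi_\varphi(a(y)+k).
\label{eq:interp}
\end{equation}
This holds for all $k\ge0$ in case (W), and for all $k$ above a fixed bound in case (T).

\subsection{The saddle point}

Let $C_R$ be the image under $\Phi$ of the boundary of $\{|v|>R,\ |\arg v|<\pi/2+\eta\}$, oriented upwards. It consists of the images of an arc and two rays. We take $R$ large in case (T), and $R\ge1+\delta$ in case (W).

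By Koebe's theorem, $\Phi(\Sigma)$ contains a disc of radius $\gtrsim\alpha|v|$ about each point on or to the right of $C_R$. Such points may therefore be shifted by $a(y)$. The shift changes $|\psi|$ by a bounded factor, and $|X|\le1/4$ at the shifted points.

For $t>0$ define the functional
\begin{equation}
j_t(\varphi)=\frac1{2\pi i}\int_{C_R}e^{tw}\psi_\varphi(w)\,dw.
\end{equation}
Since $\Phi(v)/(\alpha v)\to1$ at infinity, the integral converges exponentially and does not depend on $R$.

\begin{lemma}\label{lem:saddle}
If $\omega\to\omega_0$ and $st\to0$, with $0<t\le t_1$, then
\[
j_t(\varphi)=\sigma(t)\bigl(\varphi(0)+o(1)\|\varphi\|\bigr).
\]
\end{lemma}

\begin{proof}
\emph{Case (T).} Here $t\to0$. As $w\to\infty$ we have $X(w)\to0$ and $w^b\psi(w)\to\alpha^bc^{-\alpha\beta}$, uniformly in $\omega$. Take $R=1/t$ and use $tw$ as the variable of integration. Dominated convergence and Hankel's formula give the assertion with $\sigma(t)$ replaced by
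\begin{equation}
\alpha^bc^{-\alpha\beta}\,t^{b-1}/\Gamma(b).
\label{eq:Hankel}
\end{equation}
This is asymptotic to \eqref{eq:sigma}, because $S(\tau)=\log(c/\tau)-1+o(1)$ as $\tau\to0$.

\emph{Case (W).} Now $\tau=t/\beta$ stays below $\log2$ by a fixed margin. Take $R=1/(e^\tau-1)$, so that $\ell(R)=\tau$ and $\tau R\asymp1$. By \eqref{eq:Phi}, \eqref{eq:dPhi} and \eqref{eq:psi},
\[
e^{tw}\psi(w)\,dw=\alpha\,\ell^{\beta-1}(\ell_c/\ell)^{t/2}e^{\alpha\beta\Theta(u)}(1+O(s))\,du,
\qquad \Theta(u)=\int_{-\log c}^u\Bigl(\frac\tau\ell-1\Bigr)du.
\]
At $u=\log R$ we have $\Theta=-S(\tau)$, $\Theta'=0$ and $\Theta''=(1-e^{-\tau})/\tau$.

On the upper half of the arc, the derivative of $\Re\Theta$ with respect to $\arg v$ is $-\tau\Im(1/\ell)$. By \eqref{eq:St}, $\Im(1/\ell)\asymp\Im v$. On the rays we use
\[
1/\ell=v\int_0^1(1+1/v)^r\,dr.
\]
The binomial series gives $|(1+1/v)^r-1|\le1/|v|$ for $|v|\ge1$, so $|1/\ell-v|\le1$. The derivative of $\Re\Theta$ with respect to $\log|v|$ is therefore at most
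\[
\tau(\Re v+1)-1\le-\tau|v|\sin\eta.
\]
Together these estimates yield, uniformly in $t$,
\begin{equation}
\Re\Theta+S(\tau)\le\begin{cases}-\delta(\arg v)^2&\text{on the arc},\\ -\delta|v|/R&\text{on the rays}.\end{cases}
\label{eq:descent}
\end{equation}

The factor in front of the exponential is at most $C(|v|/R)^C$ times its value at the saddle. The third derivative of $\Theta$ is bounded on the arc, and $\varphi(X)=\varphi(0)+O((cR)^{-\alpha})\|\varphi\|$. Laplace's method thus applies uniformly. It gives the assertion with $\sigma(t)$ replaced by
\begin{equation}
\sqrt{\frac{\alpha}{2\pi\beta}}\;\frac{\tau^\beta(\ell_c/\tau)^{t/2}}{\sqrt{\tau(1-e^{-\tau})}}\;e^{-\alpha\beta S(\tau)}.
\label{eq:Laplace}
\end{equation}
By Stirling's formula this is asymptotic to \eqref{eq:sigma}.
\end{proof}

After decreasing $t_1$ in case (T), we have $\|j_t\|\lesssim\sigma(t)$ on $(0,t_1]$. On this interval $T(\tau)\lesssim1/\tau$ and $S(\tau)\gtrsim1+\log(1/\tau)$. It follows that
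\begin{equation}
\Bigl|\frac{\sigma'}\sigma\Bigr|\lesssim\frac1{st},\qquad
\sigma(t)\asymp t^{b-1}\ \text{ in case (T)},\qquad
\sigma(t)\lesssim e^{-\delta/s}t^2\ \text{ in case (W)}.
\label{eq:sigmabounds}
\end{equation}

\subsection{Crossing the cut}

A superscript $0$ will denote a quantity evaluated at $\omega_0$. In case (W), $N^0(t)$ is defined by the series \eqref{eq:N}, which converges for $\Re t<\beta_0\log(1+p_0)$. We take $\theta=\eta/2$ in the definition of $\cD$.

\begin{lemma}\label{lem:N}
$N(t)$ continues holomorphically to the wedge $|\Im t-\pi|<\pi+\tan\eta\,\Re t$, and it is continuously differentiable on $\cD$. Moreover $N-N^0$ and $\partial_t(N-N^0)$ tend to zero in norm, uniformly on $\cD$. For $t>0$ the jump across the cut has rank one:
\begin{equation}
\bigl(N(t)-N(t+2\pi i)\bigr)\varphi=2\pi i\,j_t(\varphi)\,E_t,\qquad E_t=(-a')^\beta e^{-ta}.
\label{eq:jump}
\end{equation}
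\end{lemma}

\begin{proof}
Choose $R$ so that $\Phi(R)=m-\frac12$ with $m$ an integer. In case (T) we keep $m$ large and fixed. In case (W) we arrange that $t_2=\beta\ell(R)$ converges to a point of $(t_1,\beta_0\log2)$. By \eqref{eq:dPhi} and Lemma~\ref{lem:univ}, $C_R$ stays a fixed distance from the integers. The integers to its right are exactly those $k\ge m$.

For $t$ near $-1+i\pi$, formula \eqref{eq:interp} and the residue theorem give
\begin{equation}
N(t)\varphi(y)=\sum_{k<m}e^{tk}\cL_0^k\varphi(y)
+(-a'(y))^\beta\int_{C_R}\frac{e^{tw}\,\psi_\varphi(w+a(y))}{1-e^{2\pi iw}}\,dw.
\label{eq:resum}
\end{equation}
Indeed, for these $t$ the integrand is exponentially small on large arcs through half-integers. The ends of $C_R$ have directions $\pm(\pi/2+\eta)$, so the integral is holomorphic throughout the wedge.

Subtracting \eqref{eq:resum} at $t+2\pi i$ cancels the finite sum and the denominator. A shift of the contour by $a(y)$ then gives \eqref{eq:jump}.

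For $t\in\cD$ and $w\in C_R$ we have
\begin{equation}
\Bigl|\frac{e^{tw}}{1-e^{2\pi iw}}\Bigr|\lesssim\exp\bigl(\Re t\,(\Re w+\theta s|w|)\bigr).
\label{eq:kernel}
\end{equation}
In case (T) this is bounded, even if $\theta s$ is replaced by $\theta$ here and in $\cD$. The integrand in \eqref{eq:resum} and its $t$-derivative are then $O(|w|^{1-b})$. Since $b>2$, dominated convergence shows that $N$ and $\partial_tN$ are jointly continuous in $(t,\omega)$, including at $t=0$.

In case (W), the right side of \eqref{eq:kernel} is at most $1+e^{t_2\Re w+C|v|}$. Use \eqref{eq:psi} for the first term and \eqref{eq:descent}, with $t=t_2$, for the second. The integral in \eqref{eq:resum} and its $t$-derivative are then at most
\[
C\alpha^C\bigl((cR)^{-\alpha\beta}+e^{-\alpha\beta S(t_2/\beta)}\bigr)\|\varphi\|=o(1)\|\varphi\|.
\]
For $1\le k<m$ we have $\tau_k=\ell(G^k(1/c))>\ell(R)$. Hence
\[
\|\cL_0^k\|\lesssim\psi(k)\lesssim x_k^\beta\le e^{-t_2k}.
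\]
Each $\cL_0^k$ converges in norm to its value at $\omega_0$. Since $t_2-t_1\ge\delta$, the finite sum and its derivative converge to $N^0$ and $\partial_tN^0$.
\end{proof}

\section{A zero passes through the cut}

We use the induced operator and the factorization of \cite{Rugh,Prellberg},
\begin{equation}
M(t)=e^t\cL_1N(t),\qquad 1-e^t(\cL_0+\cL_1)=(1-M(t))(1-e^t\cL_0).
\label{eq:M}
\end{equation}
The operator $M(t)$ acts on $\mathcal A$. Its branches $g^k\circ h$ map $\Omega$ into a fixed compact subset of $\Omega$, with derivatives at most $1/2$. We use the following standard facts about such operators \cite{Ruelle,Mayer,MU}.
\begin{itemize}
\item They are nuclear of order zero, and
\begin{equation}
\zeta^{-1}(e^t)=\det(1-M_\beta(t))\big/\det(1-M_{\beta+1}(t)).
\label{eq:det}
\end{equation}
\item If the weights are positive and summable, the spectral radius is a simple eigenvalue, and all other eigenvalues are smaller in modulus. The eigenfunction is positive on $[0,1]$. The eigenfunctional is a positive measure whose support is the repeller.
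\item The spectral radius of $M_\beta(0)$ decreases strictly with $\beta$ and equals $1$ at $\beta=d(s,p)$.
\end{itemize}
Formula \eqref{eq:resum} involves $\varphi$ only within distance $1/4$ of $[0,1]$. The continued operator therefore factors through a fixed nuclear restriction map, and \eqref{eq:det} continues $\zeta^{-1}$ to the wedge of Lemma~\ref{lem:N}.

The leading eigenvalue of $M^0(\kappa_0)$ is $1$. In case (T) this is the condition $\beta_0=d$. In case (W) it follows from
\begin{equation}
M^0(t)1=\frac{e^t2^{-\beta_0}}{1-e^t(1+p_0)^{-\beta_0}}.
\label{eq:linear}
\end{equation}
Let $\varphi_*$ and $\nu$ be the eigenfunction and eigenmeasure, with $\nu(1)=\nu(\varphi_*)=1$. Define the positive numbers
\begin{equation}
\mu_*'=\nu\bigl(\partial_tM^0(\kappa_0)\varphi_*\bigr),\qquad
Q_0=\frac{e^{\kappa_0}\,\varphi_*(0)\,\nu(\cL_1E^0_{\kappa_0})}{\mu_*'}.
\label{eq:Q0}
\end{equation}

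\begin{proof}[Proof of Theorem~\ref{th:zero}]
\emph{Reduction to one eigenvalue.} We first work at $\omega_0$. Comparison of the weights on $[0,1]$ shows that $M^0_\beta(t)$ has spectral radius below $1$ for $\Re t<\kappa_0$. Likewise $M^0_{\beta+1}(t)$ has spectral radius at most $1/2$ for $\Re t\le\kappa_0$.

Suppose that $M^0(\kappa_0+i\chi)\varphi=\varphi\ne0$ with $\chi$ real. Then $|\varphi|\le M^0(\kappa_0)|\varphi|$ on $[0,1]$, and integration against $\nu$ forces equality on the repeller. There $|\varphi|$ is a multiple of $\varphi_*$, and the multiple is nonzero because $\varphi$ is analytic. At $x=1$, equality means that every term of the sum over branches has the phase of $\varphi(1)$. The term $k=0$ is $e^{\kappa_0+i\chi}2^{-\beta_0}\varphi(1)$. Hence $e^{i\chi}=1$.

We now apply Lemma~\ref{lem:N} with both $\beta$ and $\beta+1$. For $t\in\cD$ in a small fixed disc about $\kappa_0$, the only eigenvalue of $M(t)$ near $1$ is a simple one, $\mu(t)$. It satisfies $\Re\mu'>0$ there, and
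\begin{equation}
\mu(t)\to1,\quad\mu'(t)\to\mu_*'\qquad\text{as }(t,\omega)\to(\kappa_0,\omega_0).
\label{eq:mu}
\end{equation}
Take $t_1$ close enough to $\kappa_0$, and then $\omega$ close enough to $\omega_0$. By compactness, $1-M(t)$ has a uniformly bounded inverse on the rest of $\cD$, and $1-M_{\beta+1}(t)$ is invertible on all of $\cD$.

So the zeros of $\zeta^{-1}$ in $\cD$ are those of $1-\mu$. Since $\Re\mu'>0$ on a convex set, there is at most one, and it is simple.

\emph{Location of the zero.} There is a real $\tilde\kappa>0$ with $\Re\mu(\tilde\kappa)=1$ and $\tilde\kappa\to\kappa_0$. If $\kappa_0>0$ this follows from \eqref{eq:mu}. If $\kappa_0=0$ we also use $\mu(0)<1$, which holds because $\beta>d$.

For real $t$ the operator $M(t+2\pi i)$ is the complex conjugate of $M(t)$. Let $\varphi_-$ be its eigenfunction for $\overline{\mu(t)}$, and let $\nu_+$ be the eigenfunctional of $M(t)$ for $\mu(t)$. We normalize them to converge to $\varphi_*$ and $\nu$. By \eqref{eq:jump},
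\[
2i\,\Im\mu(t)\;\nu_+(\varphi_-)
=\nu_+\bigl((M(t)-M(t+2\pi i))\varphi_-\bigr)
=2\pi i\,e^t\,j_t(\varphi_-)\,\nu_+(\cL_1E_t).
\]
In both cases $s\tilde\kappa\to0$, so Lemma~\ref{lem:saddle} applies and gives
\[
\mu(\tilde\kappa)=1+i\mu_*'\tilde\gamma\,(1+o(1)),\qquad \tilde\gamma=\pi Q_0\sigma(\tilde\kappa).
\]
By \eqref{eq:sigmabounds} and $b>2$ we have $\tilde\gamma=o(s\tilde\kappa)$. The disc $|t-\tilde\kappa|\le2\tilde\gamma$ therefore lies in $\cD$. On this disc \eqref{eq:mu} gives
\[
\mu(t)-1=\mu_*'(t-\tilde\kappa+i\tilde\gamma)+o(\tilde\gamma).
\]
Rouch\'e's theorem now yields a zero $\lambda=\tilde\kappa-i\tilde\gamma+o(\tilde\gamma)$. The first bound in \eqref{eq:sigmabounds} gives $\sigma(\Re\lambda)\sim\sigma(\tilde\kappa)$. This proves (ii) and (iii).

The only zero in $\cD$ thus has negative imaginary part. Reflection gives (i) for $|z|\ge1$. For $|z|<1$, both operators in \eqref{eq:det} have spectral radius below $1$.
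\end{proof}

We now evaluate the constants. In case (W), put $P_1=e^{\kappa_0}2^{-\beta_0}$ and $L=\log(1+p_0)$. Then $\varphi_*=1$, and $\mu_*'=1/P_1$ by \eqref{eq:linear}. The measure $\nu$ is the self-similar measure for $x/(1+p_0)$ and $(1+x)/2$ with weights $1-P_1$ and $P_1$. Therefore
\begin{equation}
Q_0=\frac{P_1^2}{L^{\beta_0}}\int\Bigl(\frac{1+x}2\Bigr)^{\kappa_0/L-\beta_0}d\nu(x).
\label{eq:QW}
\end{equation}
Formula \eqref{eq:weak} follows from \eqref{eq:Laplace}.

If $p_0=\beta_0=1$, then $\nu$ is Lebesgue measure. Put $m_1=\int_{1/2}^1\rho$. Invariance of $\rho$ and Kac's formula give
\[
\varphi_*=\cL_1\rho/m_1,\qquad N^0(0)\varphi_*=\rho/m_1,\qquad \mu_*'=1/m_1.
\]
Moreover $\nu(\cL_1E_0^0)=a(\frac12)-a(1)=1$, so $Q_0=\rho(\frac12)/2$.

To find $\kappa$ when $\beta=1$ and $p\downarrow1$, note that the intervals $g^k((\xi,1])$ tile $(0,1]$. Hence the leading eigenfunction $\varphi$ of $M(0)$ satisfies
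\[
(1-\mu(0))\int_0^1\varphi=\int_HN(0)\varphi.
\]
On the other hand, $1-\mu(0)=\mu(\lambda)-\mu(0)\sim\mu_*'\kappa$. It follows that
\begin{equation}
\kappa\sim\frac1{\mu_*'}\int_HN^0(0)\varphi_*\sim\rho(\tfrac12)|H|.
\label{eq:kappaH}
\end{equation}
With \eqref{eq:Hankel}, this proves \eqref{eq:small}.

The theorem also describes the birth of the pair. Fix $s>0$ and $p\ge1$ with $d\,(1+1/s)>2$, and let $\beta\downarrow d$. The eigenvalue $\mu(0)$ is analytic in $\beta$ with negative derivative. So there are constants $C_1,C_2>0$ such that
\[
\kappa\sim C_1(\beta-d),\qquad\gamma\sim C_2(\beta-d)^{d(1+1/s)-1}.
\]
The two zeros leave the branch point tangentially to the cut, one on each second sheet.

\section{From the zero to the crossover}

From now on $\beta=1$. Since $p_n=\int_H(\cL_0+\cL_1)^{n-1}1$, the factorization \eqref{eq:M} gives
\[
\sum_{n\ge1}p_ne^{tn}=e^t\int_HN(t)K(t)1,\qquad K=(1-M)^{-1}.
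\]
We extract $p_n$ by integrating from $0$ to $2\pi i$, and we move the contour to $\Re t=t_1$. By the preceding section no pole is met, and $K$ is uniformly bounded on the new vertical line. The two rims of the cut contribute through \eqref{eq:jump} and the resolvent identity. The result is
\begin{equation}
p_n=\int_0^{t_1}W(t)e^{-tn}dt+O(|H|e^{-t_1n}),
\label{eq:cut}
\end{equation}
where
\[
W(t)=j_t\bigl(K(t+2\pi i)1\bigr)\,J(t),\qquad
J(t)=e^t\int_H\bigl(E_t+e^tN(t)K(t)\cL_1E_t\bigr).
\]

We first determine the shape of $W$. On $[0,t_1]$ we have $\|K(t)\|\lesssim1/|t-\lambda|$. As $(t,\omega)\to(\kappa_0,\omega_0)$, the operator $(\lambda-t)K(t)$ tends to $\varphi\mapsto\nu(\varphi)\varphi_*/\mu_*'$. Furthermore
\[
\frac{e^{\kappa_0}}{\mu_*'}\int_HN^0(\kappa_0)\varphi_*\sim e^\kappa-1\asymp|H|.
\]
For $\kappa_0=0$ this is \eqref{eq:kappaH}. For $\kappa_0>0$ it follows from $N^0(\kappa_0)1=\mu_*'$ and $|H|\to1-e^{-\kappa_0}$.

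Define $Q(t)=Q_0$ for $t\ge\kappa_0$, and
\begin{equation}
Q(t)=\frac{(\kappa_0-t)^2}{e^{\kappa_0}-1}\,\bigl(K^0(t)1\bigr)(0)\;J^0(t)\qquad(0\le t<\kappa_0).
\label{eq:Qt}
\end{equation}
This expression involves only the piecewise linear limit map. It is positive by the Neumann series, and it tends to $Q_0$ as $t\uparrow\kappa_0$.

These facts and Lemma~\ref{lem:saddle} give the Lorentzian form
\begin{equation}
\frac{W(t)}{e^\kappa-1}=\frac{\sigma(t)\,\bigl(Q(t)+o(1)\bigr)}{(t-\kappa)^2+\gamma^2},
\label{eq:Lorentz}
\end{equation}
uniformly for $0<t\le\kappa+o(1)$. On all of $(0,t_1]$ the left side is $O(\sigma(t)/|t-\lambda|^2)$.

\begin{proof}[Proof of Theorem~\ref{th:escape}]
Divide \eqref{eq:cut} by $e^\kappa-1$. The remainder is then $o(e^{-\kappa n})$. It suffices to prove the result along subsequences, so we may assume that each alternative below holds along the whole sequence. Put $F_n(t)=\sigma(t)e^{-tn}$.

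Since $\beta=1$, we have $\sigma(t)\asymp\alpha^{1/2}e^{-\alpha S(t)}$. In particular $\sigma(t)\lesssim\gamma$ for $t\le\kappa$. By \eqref{eq:sigmabounds}, this bound extends to $t\le(1+s)\kappa$.

Lemma~\ref{lem:clock} and \eqref{eq:S} give $\tau_n\asymp1/(1+sn)$ and
\begin{equation}
n=\alpha T(\tau_n)+\tfrac12\log(\ell_c/\tau_n)+O(s),\qquad
\log x_n=-\alpha\bigl(S(\tau_n)+\tau_nT(\tau_n)\bigr).
\label{eq:n}
\end{equation}
The exponent $-\alpha S(t)-tn$ is concave, with second derivative $-\alpha/(t(1-e^{-t}))$. Its maximum is at the point $t^*$ where $\alpha T(t^*)=n$. By \eqref{eq:n}, $t^*=\tau_n(1+O(s))$ in case (W).

\emph{The peak.} We claim that the range $t\ge\kappa-1/n$ contributes $O(e^{-\kappa n})$, and that it contributes $(1+o(1))e^{-\kappa n}$ if $n\gamma\to0$.

For $\kappa-1/n\le t\le(1+s)\kappa$ the integrand is $O(e^{-\kappa n}\gamma/|t-\lambda|^2)$, and so its integral is $O(e^{-\kappa n})$. If $n\gamma\to0$, choose $r$ with $\gamma\ll r\ll\min(s\kappa,1/n)$. By \eqref{eq:golden} and \eqref{eq:Lorentz}, the integrand on $|t-\kappa|\le r$ equals
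\[
(1+o(1))\,e^{-\kappa n}\,\frac{\gamma/\pi}{(t-\kappa)^2+\gamma^2}.
\]
This part contributes $(1+o(1))e^{-\kappa n}$. The rest of the interval contributes $O(\gamma/r)e^{-\kappa n}$.

For $t>(1+s)\kappa$ we have $|t-\lambda|\ge st/2$. This range contributes at most
\[
Ce^{-\kappa n}\int_\kappa^{t_1}\frac{\sigma(t)}{(st)^2}\,e^{-(t-\kappa)n}\,dt=o(e^{-\kappa n}).
\]
Here we used \eqref{eq:sigmabounds} and, in case (T), dominated convergence with $\alpha>1$. This proves the claim.

Any interval to the left of $\kappa-1/n$ contributes $O(n\sup F_n)$, the supremum being taken over that interval. We use this bound twice.

\emph{Short times.} Suppose that $\kappa n$ is bounded in case (T), or that $\tau_n>\vartheta\kappa$ in case (W). Then $\kappa n\lesssim\alpha$, so $n\gamma\lesssim\gamma/(s\kappa)\to0$.

In case (T), $n\sup_{t\le\kappa}F_n\lesssim n\gamma\to0$. The second term in the bracket of \eqref{eq:escape} is $O(\kappa^{\alpha-1})$, which also tends to zero. Both are negligible against $e^{-\kappa n}$.

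In case (W), concavity gives
\[
n\sup_{t\le\kappa}F_n\lesssim nF_n(\min(t^*,\kappa))\lesssim n\gamma\,e^{-\kappa n}e^{C(1-\vartheta)\alpha},
\]
with $C$ independent of $\vartheta\in[\frac12,1)$. By \eqref{eq:sigmabounds}, $n\gamma\lesssim\alpha e^{-\delta\alpha}$. The bound is therefore $o(e^{-\kappa n})$ when $\vartheta$ is close to $1$. So \eqref{eq:escape} holds for short times.

\emph{Long times.} In the remaining situation $\tau_n\le\vartheta\kappa$ and $\kappa n\to\infty$. Indeed, in case (T) the second property implies the first. In case (W) the first keeps $\tau_n$ away from $\ell_c$, so $\tau_n\asymp1/(sn)$ and $\kappa n\gtrsim\alpha$.

Put $\kappa_1=(1+\vartheta)\kappa/2$. We claim that
\begin{equation}
\int_0^{\kappa_1}F_n\,dt\sim\tau_nx_n,\qquad
n\sup_{[\kappa_1,\kappa]}F_n=o\Bigl(\frac{\tau_nx_n}{\kappa^2}\Bigr),
\label{eq:long}
\end{equation}
and that the integral is concentrated where $t-\tau_n=o(\kappa)$.

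In case (T), formula \eqref{eq:Hankel} reduces the integral to a gamma integral concentrated at $t=O(1/n)$. Its value is asymptotic to $\alpha^{\alpha+1}c^{-\alpha}n^{-\alpha-1}\sim\tau_nx_n$. The second assertion reduces to $(\kappa n)^{\alpha+2}e^{-\kappa_1n}\to0$.

In case (W), apply Laplace's method in the variable $t/t^*$ to \eqref{eq:Laplace}. The width of the maximum is of order $\sqrt s\,t^*$, and
\[
\int_0^{\kappa_1}F_n\,dt\sim t^*(\ell_c/t^*)^{t^*/2}e^{-\alpha S(t^*)-t^*n}.
\]
Replacing $t^*$ by $\tau_n$ changes the exponent by $O(s)$, because $t^*$ is its critical point. By \eqref{eq:n} the result is asymptotic to $\tau_nx_n$. The same calculation gives $F_n(t^*)\asymp\alpha^{1/2}x_n$.

Next, $-T'/T\gtrsim1/t$. The derivative $\alpha T(t)-n$ of the exponent is therefore at most $-\delta n$ for $t\ge(\vartheta\kappa+\kappa_1)/2$. Hence $F_n\lesssim\alpha^{1/2}x_ne^{-\delta\kappa n}$ on $[\kappa_1,\kappa]$, with a smaller $\delta$. Since $\tau_n\asymp1/(sn)$, the second assertion of \eqref{eq:long} follows from $(\kappa n)^2e^{-\delta\kappa n}\to0$.

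By \eqref{eq:Lorentz} and \eqref{eq:long}, the range $t\le\kappa_1$ yields the second term of \eqref{eq:escape}. The range $[\kappa_1,\kappa-1/n]$ is negligible against it. If $n\gamma\to0$, the peak yields the first term. If instead $n\gamma\gtrsim1$, then
\[
e^{-\kappa n}\asymp F_n(\kappa)/\gamma\lesssim nF_n(\kappa),
\]
so both the peak and the first term are negligible by \eqref{eq:long}. This proves \eqref{eq:escape}.
\end{proof}

\begin{proof}[Proof of the Corollary]
Take $c=p$ in \eqref{eq:S}. If $sn\to r$, then \eqref{eq:n} gives $\tau_n\to\tau$, where $T(\tau)=r$, and
\[
-s\log x_n\to S(\tau)+\tau r=\log\frac p{e^\tau-1}.
\]
As a function of $r$, this limit vanishes at $0$ and has derivative $\tau$. It is therefore $Y(r)$.

For $\vartheta$ near $1$, the difference $Y(r)-\kappa_0r=S(\tau)-(\kappa_0-\tau)T(\tau)$ is positive whenever $\tau\ge\vartheta\kappa_0$. So the indicator in \eqref{eq:escape} does not affect which term is larger, and the limit formula follows.

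The function $Y$ is strictly concave, with $Y'(0)=\log(1+p)>\kappa_0$ and $Y'(\infty)=0$. Thus $r_\times$ exists, is unique, and satisfies $Y'(r_\times)<\kappa_0$. Near $n=r_\times/s$, one iteration multiplies the ratio of the two terms by $e^{\kappa-\tau_{n+1}}(1+o(1))$.
\end{proof}

\section{Discussion}

The transient escape rate has a precise meaning in the range treated here: it is the real part of a second sheet zero. The zero and its mirror image produce one Lorentzian peak, and hence one exponential. Their imaginary part causes no oscillation at leading order, since the laminar tail has taken over before $n\gamma$ reaches order one.

The imaginary part does measure how long the exponential lasts. For fixed $s$ and a small hole, equating the two terms of \eqref{eq:escape} and using \eqref{eq:small} gives
\[
\kappa n_\times=\log(\kappa/\gamma)+(1+1/s)\log\log(\kappa/\gamma)+O(1).
\]
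For weak intermittency the second term must be kept in its exact form. Matching the exponential to the asymptotic power law, as in \cite{D99}, would replace $Y(r)$ by $\log(pr)$ in the equation for $r_\times$.

Our theorems are asymptotic, and we have not made their neighbourhoods numerically explicit. They cover $s=0.7$ for all sufficiently small holes, and $p=1.2$ for all sufficiently small $s$. They do not certify the particular point $(s,p)=(0.7,1.2)$ simulated in \cite{D99}. We also make no claim for $\beta(1+1/s)\le2$, where the mean laminar time at threshold is infinite. Whether the pair can be followed through the whole parameter range remains open.

\begin{thebibliography}{99}
\bibitem{D99} P. Dahlqvist, \emph{Escape from intermittent repellers: periodic orbit theory for crossover from exponential to algebraic decay}, arXiv:chao-dyn/9903025 (1999).
\bibitem{D97} P. Dahlqvist, \emph{Do zeta functions for intermittent maps have branch points?}, J. Phys. A {\bf 30}, L351 (1997).
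\bibitem{ACT} R. Artuso, P. Cvitanovi\'c and G. Tanner, \emph{Cycle expansions for intermittent maps}, Prog. Theor. Phys. Suppl. {\bf 150}, 1 (2003).
\bibitem{Rugh} H. H. Rugh, \emph{Intermittency and regularized Fredholm determinants}, Invent. Math. {\bf 135}, 1 (1999).
\bibitem{Prellberg} T. Prellberg, \emph{Complete determination of the spectrum of a transfer operator associated with intermittency}, arXiv:nlin/0108044 (2001).
\bibitem{TG} S. Tasaki and P. Gaspard, \emph{Spectral properties of a piecewise linear intermittent map}, J. Stat. Phys. {\bf 109}, 803 (2002).
\bibitem{DF} M. F. Demers and B. Fernandez, \emph{Escape rates and singular limiting distributions for intermittent maps with holes}, Trans. Amer. Math. Soc. {\bf 368}, 4907 (2016).
\bibitem{DT} M. F. Demers and M. Todd, \emph{Slow and fast escape for open intermittent maps}, Comm. Math. Phys. {\bf 351}, 775 (2017).
\bibitem{WS} C. Wang and Y. Su, \emph{Conditional limit theorems for open intermittent dynamical systems}, arXiv:2610.21175 (2026).
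\bibitem{Lindelof} E. Lindel\"of, \emph{Le calcul des r\'esidus et ses applications \`a la th\'eorie des fonctions} (Gauthier-Villars, Paris, 1905).
\bibitem{Friedrichs} K. O. Friedrichs, \emph{On the perturbation of continuous spectra}, Comm. Pure Appl. Math. {\bf 1}, 361 (1948).
\bibitem{Langer} J. S. Langer, \emph{Theory of the condensation point}, Ann. Phys. {\bf 41}, 108 (1967).
\bibitem{HS} E. Harrell and B. Simon, \emph{The mathematical theory of resonances whose widths are exponentially small}, Duke Math. J. {\bf 47}, 845 (1980).
\bibitem{OBG} M. Olvera-Cravioto, J. Blanchet and P. Glynn, \emph{On the transition from heavy traffic to heavy tails for the M/G/1 queue: the regularly varying case}, Ann. Appl. Probab. {\bf 21}, 645 (2011).
\bibitem{Ruelle} D. Ruelle, \emph{Zeta-functions for expanding maps and Anosov flows}, Invent. Math. {\bf 34}, 231 (1976).
\bibitem{Mayer} D. H. Mayer, \emph{Continued fractions and related transformations}, in \emph{Ergodic Theory, Symbolic Dynamics and Hyperbolic Spaces} (Oxford University Press, 1991).
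\bibitem{MU} R. D. Mauldin and M. Urba\'nski, \emph{Dimensions and measures in infinite iterated function systems}, Proc. London Math. Soc. {\bf 73}, 105 (1996).
\end{thebibliography}

\end{document}
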